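\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremeA}{Théorème 1}
\newtheorem*{theoremeB}{Théorème 2}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\jj}{\mathsf j}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Extremal spherical harmonics for the $L^4$ and bilinear eigenfunction estimates\\[3mm]
\large Harmoniques sphériques extrémales pour les estimations $L^4$ et bilinéaires}
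\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note shows that, in every degree, the real part of the highest weight harmonic has the largest $L^4$ norm among the $L^2$ normalized spherical harmonics on $\Sp^2$. This settles the global form of the problem of Stanton and Weinstein, who obtained local maximality in 1981. We also find the best constant in the bilinear eigenfunction estimate on $\Sp^3$, for every pair of degrees. All the extremizers are determined.

\medskip\noindent{\bf Résumé}

\smallskip\noindent
Nous montrons qu'en tout degré, la partie réelle de l'harmonique de plus haut poids maximise la norme $L^4$ parmi les harmoniques sphériques de $\Sp^2$ normalisées dans $L^2$. Nous calculons aussi la meilleure constante de l'estimation bilinéaire sur $\Sp^3$.
\end{abstract}

\section*{Version française abrégée}
On munit $\Sp^d$ de sa mesure de probabilité invariante et on note $\HH_n(\Sp^d)$ l'espace des harmoniques sphériques de degré $n$. Stanton et Weinstein~\cite{SW} ont établi que, sur $\Sp^2$, l'harmonique de plus haut poids réalise un maximum local du rapport des normes $L^4$ et $L^2$. Nous déterminons le maximum global. Posons $e_n=(x_1+ix_2)^n$.

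\begin{theoremeA}
Pour $n\ge1$ et $u\in\HH_n(\Sp^2)$ non nulle,
\[
\frac{\|u\|_{L^4}}{\|u\|_{L^2}}\le\frac{\|\Re e_n\|_{L^4}}{\|\Re e_n\|_{L^2}} .
\]
Si $n\ge3$, seuls les multiples de $\Re e_n$ et leurs images par rotation réalisent l'égalité.
\end{theoremeA}

En dimension trois, les harmoniques zonales sont extrémales, même pour deux degrés distincts.

\begin{theoremeB}
Si $1\le p\le q$, $u\in\HH_p(\Sp^3)$ et $v\in\HH_q(\Sp^3)$, alors
$\|uv\|_{L^2}\le\sqrt{p+1}\,\|u\|_{L^2}\|v\|_{L^2}$, et la constante est atteinte.
\end{theoremeB}

Le plan des preuves rappelle celui de Burq, Gérard et Tzvetkov~\cite{BGT} : on partage les variables en deux groupes, puis on contrôle un produit par deux estimations linéaires. Les variables sont ici les indices d'un tenseur. Une relation à trois termes et l'algorithme d'Euclide permettent de recoller les estimations sans perte.

\section{Introduction}
Let $\HH_n(\Sp^d)$ be the space of complex spherical harmonics of degree $n$ on $\Sp^d$. All integrals on spheres are taken with respect to the invariant probability measure. On $\Sp^2$, the ratio $\|u\|_{L^4}/\|u\|_{L^2}$ is $O(n^{1/8})$ on $\HH_n$ by Sogge's theorem~\cite{So}, and the highest weight harmonic $e_n=(x_1+ix_2)^n$ reaches this order. Stanton and Weinstein~\cite{SW} proved that highest weight harmonics give a local maximum of the ratio, and left open whether this maximum is global. Here we determine the global maximum in every degree. Set
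\[
K_n=\frac{\|e_n\|_{L^4}^4}{\|e_n\|_{L^2}^4}=\frac{(2n+1)^2}{4n+1}\binom{2n}{n}^2\binom{4n}{2n}^{-1}.
\]

\begin{theorem}\label{th1}
For every $n\ge1$ and $u\in\HH_n(\Sp^2)$,
\begin{equation}\label{main}
\|u\|_{L^4}^4\le K_n\Big(\|u\|_{L^2}^4+\frac12\Big|\int_{\Sp^2}u^2\Big|^2\Big).
\end{equation}
For $n\le2$ this is an identity. For $n\ge3$, equality holds if and only if $u=(ae_n+b\,\overline{e_n})\circ R$ with $a,b\in\C$ and $R\in SO(3)$.
\end{theorem}

Since $|\int u^2|\le\|u\|_{L^2}^2$, with equality only for multiples of real functions, we deduce

\begin{corollary}\label{cor}
The maximum of $\|u\|_{L^4}^4/\|u\|_{L^2}^4$ on $\HH_n(\Sp^2)\setminus\{0\}$ is $\frac32K_n\sim3\sqrt{n/2\pi}$. It is attained at $\Re e_n$ and, if $n\ge3$, only at multiples of its rotations. Under the constraint $\int u^2=0$, the maximum is $K_n$ and is attained at $e_n$.
\end{corollary}

On $\Sp^3$ the extremizers are zonal, and we can treat two different degrees.

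\begin{theorem}\label{th2}
For $1\le p\le q$, $u\in\HH_p(\Sp^3)$ and $v\in\HH_q(\Sp^3)$,
\begin{equation}\label{bil}
\|uv\|_{L^2}\le\sqrt{p+1}\;\|u\|_{L^2}\|v\|_{L^2}.
\end{equation}
For nonzero $u,v$, equality holds if and only if $u$ and $v$ are zonal about the same axis.
\end{theorem}

The local theory of~\cite{SW} was continued by Lu~\cite{Lu}. Orders of growth in reverse H\"older inequalities for spherical harmonics are studied in~\cite{So,Du,DFT}. Burq, G\'erard and Tzvetkov~\cite{BGT} proved~\eqref{bil} with a constant $O(\sqrt{p\log(2p)})$. The logarithm was removed by Deng, Zhang and Zhao~\cite{DZZ} on $\Sp^3$, using the representations of $SU(2)$ as we do, and by Gan, Zhang and Zhu~\cite{GZZ} on all compact three-manifolds. To our knowledge, neither the global maximum in Corollary~\ref{cor} nor the best constant in~\eqref{bil} was known for general degrees. The Euclidean analogue of~\eqref{bil} for $p=q$ is Foschi's sharp extension theorem~\cite{Fo}.

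The plan of the proofs resembles that of~\cite{BGT}. In that note a product of eigenfunctions is written as a superposition of waves and decomposed according to their relative position. The main piece is then controlled, after a splitting of the variables, by two \emph{linear} estimates: an $L^2$ bound and a bound in supremum norm. We work with exact identities in place of oscillatory integrals. On $\Sp^2$ we split the indices of a tensor, and the two estimates concern the Hilbert--Schmidt norm and the operator norm of the resulting matrix. The second one gains a factor $1/2$ because each direction occurs together with the opposite one. On $\Sp^3$, as in~\cite{BGT}, the two factors have unequal roles: the higher degree enters only through a positive operator, and then cancels.

Several ingredients come from elsewhere. The factor $1/2$ is Kramers' degeneracy~\cite{Kr}. Partial traces of symmetric tensors were used for sharp inequalities by Lieb and Solovej~\cite{LS}. Summing a three-term relation along Euclid's algorithm is a device of Manin~\cite{Ma}. Reweighting a quadrilinear form by means of its symmetries, before applying the Cauchy--Schwarz inequality, is an idea of~\cite{Fo}.

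We do not treat unequal degrees on $\Sp^2$, nor spheres of dimension $d\ge4$.

\section{Quartic Estimates on $\Sp^2$}
This part contains the proof of Theorem~\ref{th1}. Let $u_\theta=\Re(e^{i\theta}u)$. The means over $\theta$ of $\|u_\theta\|_{L^4}^4$ and of $\|u_\theta\|_{L^2}^4$ are respectively
\[
\frac38\|u\|_{L^4}^4\qquad\text{and}\qquad\frac14\Big(\|u\|_{L^2}^4+\frac12\Big|\int u^2\Big|^2\Big).
\]
It is therefore enough to prove~\eqref{main} for real $u$, in which case it reads
\begin{equation}\label{real}
\|u\|_{L^4}^4\le\tfrac32K_n\|u\|_{L^2}^4 .
\end{equation}

We start from the classical parametrization of isotropic vectors by spinors. Hermitian products are linear in the first variable. For $\xi,\eta\in\C^2$ put $[\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1$ and $j\xi=(-\overline{\xi_2},\overline{\xi_1})$. The map $j$ is antiunitary, and
\begin{equation}\label{j}
j^2=-1,\qquad[\xi,j\eta]=\langle\xi,\eta\rangle,\qquad[j\xi,\eta]=-\langle\eta,\xi\rangle .
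\end{equation}
The vector $\nu(\xi)=\big(i(\xi_1^2-\xi_2^2),\,-(\xi_1^2+\xi_2^2),\,-2i\xi_1\xi_2\big)$ satisfies
\[
\nu(\xi)\cdot\nu(\eta)=2[\xi,\eta]^2,\qquad\overline{\nu(\xi)}=\nu(j\xi).
\]
In particular $\nu(\xi)\cdot\nu(\xi)=0$. Hence $E_\xi(x)=(\nu(\xi)\cdot x)^n$ is a multiple of a rotation of $e_n$, and $\overline{E_\xi}=E_{j\xi}$.

To four vectors $\xi^1,\dots,\xi^4\in\C^2$ we attach the numbers
\[
X=[\xi^1,\xi^2][\xi^3,\xi^4],\qquad Y=[\xi^1,\xi^3][\xi^4,\xi^2],\qquad Z=[\xi^1,\xi^4][\xi^2,\xi^3].
\]
They satisfy the Pl\"ucker relation $X+Y+Z=0$. Let $\tau_1,\tau_2,\tau_3$ be independent random variables, each distributed as the cosine of a uniform angle.

\begin{lemma}\label{lem1}
There are constants $I_n,c_n>0$ such that
\begin{equation}\label{int}
\int E_\xi\overline{E_\eta}=I_n\langle\xi,\eta\rangle^{2n},\qquad
\int E_{\xi^1}E_{\xi^2}E_{\xi^3}E_{\xi^4}=c_n\,\E\,(\tau_1X+\tau_2Y+\tau_3Z)^{2n}.
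\end{equation}
\end{lemma}

\begin{proof}
The integral over $\Sp^2$ of a homogeneous polynomial of degree $2m$ is its mean for the standard Gaussian measure $\gamma$ on $\R^3$, divided by $(2m+1)!!$. Moreover
\[
\int\exp\Big(\sum_it_i\,\nu(\xi^i)\cdot x\Big)d\gamma(x)=\exp\Big(2\sum_{i<l}t_it_l[\xi^i,\xi^l]^2\Big).
\]
With two vectors, the coefficient of $t_1^nt_2^n$ gives the first formula, with $I_n=2^nn!/(2n+1)!!$. With four vectors, a term in $(t_1t_2t_3t_4)^n$ must use the pairs $\{1,2\}$ and $\{3,4\}$ equally often, and likewise for the two other pairings. The second integral is thus a positive constant times
\[
\sum_{a+b+c=n}\frac{X^{2a}Y^{2b}Z^{2c}}{(a!\,b!\,c!)^2}.
\]
We conclude by the multinomial formula, since the odd moments of $\tau_1$ vanish and $\E\,\tau_1^{2a}=(2a)!/(4^aa!^2)$.
\end{proof}

Let $S^k$ be the space of symmetric tensors in $(\C^2)^{\otimes k}$. By~\eqref{int} and equality of dimensions, $\xi^{\otimes2n}\mapsto E_\xi$ extends to an isomorphism from $S^{2n}$ onto $\HH_n$. Since scalars can be absorbed in $\xi$, any harmonic is a finite sum of functions $E_\xi$. If it is real, we may replace each $\xi$ by the four vectors $\pm c\xi,\pm cj\xi$, where $c>0$ and $4c^{2n}=1$. So we assume from now on that
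\begin{equation}\label{rep}
u=\sum_{\xi\in\Xi}E_\xi,\qquad j\Xi=\Xi,\qquad\sum_{\xi,\eta\in\Xi}\langle\xi,\eta\rangle^{2n}=1,
\end{equation}
where $\Xi$ is a finite family, counted with multiplicities. The last condition is the normalization $\|u\|_{L^2}^2=I_n$.

For a homogeneous polynomial $F$ of degree $2n$ in three variables, let $\LL(F)$ be the sum of $F(X,Y,Z)$ over all $(\xi^1,\dots,\xi^4)\in\Xi^4$. Define
\begin{equation}\label{Phi}
\Phi(a,b)=\LL\big((aX-bY)^{2n}\big)=\sum_{k=0}^{2n}\binom{2n}{k}\kappa_k\,a^kb^{2n-k},\qquad
\kappa_k=\LL\big(X^k(-Y)^{2n-k}\big).
\end{equation}
The next lemma reduces the problem to the study of $\Phi$ on the positive quadrant.

\begin{lemma}\label{lem2}
Let $\alpha=\max\tau_i-\operatorname{median}\tau_i$ and $\beta=\operatorname{median}\tau_i-\min\tau_i$. Then
\begin{equation}\label{L4}
\|u\|_{L^4}^4=c_n\,\E\,\Phi(\alpha,\beta).
\end{equation}
Furthermore, for all real $a,b$,
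\begin{equation}\label{three}
\Phi(a,b)=\Phi(b,a),\qquad\Phi(a-b,b)=\Phi(a,-b).
\end{equation}
\end{lemma}

\begin{proof}
Exchanging $\xi^2$ and $\xi^3$ turns $(X,Y,Z)$ into $-(Y,X,Z)$. Exchanging $\xi^3$ and $\xi^4$ turns it into $-(X,Z,Y)$. As $2n$ is even, $\LL$ is invariant under all permutations of $X,Y,Z$.

By Lemma~\ref{lem1}, $\|u\|_{L^4}^4=c_n\E\,\LL\big((\tau_1X+\tau_2Y+\tau_3Z)^{2n}\big)$. For each value of $(\tau_1,\tau_2,\tau_3)$, permute the variables so that $X$ has the largest coefficient and $Y$ the smallest. Subtracting the median times $X+Y+Z=0$ leaves $\alpha X-\beta Y$, which gives~\eqref{L4}.

The first identity in~\eqref{three} follows by exchanging $X$ and $Y$. For the second, write $(a-b)X-bY=aX+bZ$ and exchange $Y$ and $Z$.
\end{proof}

We now split the $2n$ indices of the tensor $\sum_\Xi\xi^{\otimes2n}$ into groups of $k$ and $m=2n-k$. This produces the linear map
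\[
T_k:S^k\to S^m,\qquad T_kf=\sum_{\xi\in\Xi}\langle f,\xi^{\otimes k}\rangle\,(j\xi)^{\otimes m}.
\]
Its Hilbert--Schmidt norm does not depend on the splitting.

\begin{proposition}\label{propHS}
For $0\le k\le2n$ we have $\tr(T_k^*T_k)=1$ and $\tr\big((T_k^*T_k)^2\big)=\kappa_k$. In particular $\kappa_0=\kappa_{2n}=1$.
\end{proposition}

\begin{proof}
Since $j$ is antiunitary,
\[
T_k^*T_kf=\sum_{\xi,\eta\in\Xi}\langle\eta,\xi\rangle^m\langle f,\xi^{\otimes k}\rangle\,\eta^{\otimes k}.
\]
The trace is $1$ by~\eqref{rep}, and the trace of the square is
\begin{equation}\label{tr2}
\sum_{\Xi^4}\langle\xi^1,\xi^2\rangle^k\langle\xi^4,\xi^3\rangle^k\langle\xi^1,\xi^3\rangle^m\langle\xi^4,\xi^2\rangle^m .
\end{equation}
On the other hand $\kappa_k=\sum_{\Xi^4}[\xi^1,\xi^2]^k[\xi^3,\xi^4]^k[\xi^1,\xi^3]^m[\xi^2,\xi^4]^m$. In this sum, replace $\xi^2,\xi^3$ by $j\xi^2,j\xi^3$, which permutes $\Xi^4$. By~\eqref{j} we get~\eqref{tr2} times $(-1)^{k+m}=1$. Finally $T_0$ and $T_{2n}$ have rank one.
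\end{proof}

The second linear estimate holds for every other splitting.

\begin{proposition}\label{propop}
If $k$ is odd, the operator norm of $T_k$ satisfies $\|T_k\|^2\le\frac12$.
\end{proposition}

We postpone its proof and first derive Theorem~\ref{th1}. The two propositions give
\begin{equation}\label{half}
\kappa_k\le\|T_k\|^2\,\tr(T_k^*T_k)\le\tfrac12\qquad\text{for odd }k.
\end{equation}
If $\kappa_k=\frac12$ for an odd $k$, every nonzero eigenvalue of $T_k^*T_k$ equals $\frac12$, so $T_k$ has rank two.

We compare $u$ with $u_*=2^{-1/2}(E_\zeta+E_{j\zeta})=\sqrt2\Re(i^ne_n)$, where $\zeta=(1,0)$. This harmonic has $\|u_*\|_{L^2}^2=I_n$, and it gives equality in~\eqref{real} by integration in the longitude. Since $\zeta,j\zeta$ are orthonormal, its maps $T_k$ with $0<k<2n$ have exactly two nonzero singular values, both equal to $2^{-1/2}$. So its coefficients $\kappa_k$ equal $\frac12$ for $0<k<2n$. Let $\Phi_*$ be its polynomial~\eqref{Phi}, and set
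\begin{align*}
D(a,b)&=\Phi_*(a,b)-\Phi(a,b)=\sum_{0<k<2n}\binom{2n}{k}\Big(\frac12-\kappa_k\Big)a^kb^{2n-k},\\
\Omega(a,b)&=D(a,b)-D(a,-b)=2\sum_{k\text{ odd}}\binom{2n}{k}\Big(\frac12-\kappa_k\Big)a^kb^{2n-k}.
\end{align*}
By~\eqref{half}, $\Omega\ge0$ when $a,b\ge0$. Both $\Phi$ and $\Phi_*$ satisfy~\eqref{three}. Hence $D$ and $\Omega$ are symmetric, and
\begin{equation}\label{euclid}
D(a,b)=D(a-b,b)+\Omega(a,b),\qquad D(a,0)=0 .
\end{equation}
We claim that $D(a,b)\ge0$ for all integers $a,b\ge0$. This is clear if $ab=0$. Otherwise we may assume $a\ge b\ge1$, and~\eqref{euclid} gives the claim by induction on $a+b$. By homogeneity and continuity, $D\ge0$ on the whole quadrant. Using~\eqref{euclid} and symmetry once more, $D\ge\Omega$ there. Now~\eqref{L4} yields
\begin{equation}\label{deficit}
\|u_*\|_{L^4}^4-\|u\|_{L^4}^4=c_n\,\E\,D(\alpha,\beta)\ge c_n\,\E\,\Omega(\alpha,\beta)\ge0 .
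\end{equation}
This proves~\eqref{real}, and therefore~\eqref{main}.

It remains to discuss equality. As $\dim S^1=2$, Proposition~\ref{propHS} gives $\kappa_1\ge\frac12$. So $\kappa_{2n-1}=\kappa_1=\frac12$ for every $u$. If $n\le2$ this means $\Omega=0$, and the same induction gives $D=0$.

Let $n\ge3$, and let $u$ be real and extremal. Since $\alpha,\beta>0$ almost surely, \eqref{deficit} forces $\kappa_3=\frac12$. Thus $T_3$ has rank two, and its kernel has dimension two. We conclude by Sylvester's apolarity argument. For a binary form $G$ of degree $2n$, put $\ell(G)=\sum_{\xi\in\Xi}G(\xi)$. The functional $\ell$ is not zero because $u\neq0$. Let $\mathcal W$ be the space of cubic forms $F$ such that $\ell(FG)=0$ for all $G$ of degree $2n-3$. The antilinear map $f\mapsto\langle\xi^{\otimes3},f\rangle$ sends $\ker T_3$ onto $\mathcal W$, so $\dim\mathcal W=2$.

Two coprime binary cubics generate all forms of degree at least $5$. Since $\ell\ne0$, the elements of $\mathcal W$ must therefore have a common zero $\zeta\neq0$. As $j\Xi=\Xi$, the space $\mathcal W$ is stable under $F\mapsto\overline{F\circ j}$. So $j\zeta$, which is orthogonal to $\zeta$, is also a common zero. By dimension, $\mathcal W$ consists of all cubics vanishing at $\zeta$ and $j\zeta$. Consequently $\ell$ annihilates all forms of degree $2n$ vanishing at these two points, and $\ell(G)=aG(\zeta)+bG(j\zeta)$ for some $a,b$. Taking $G(\xi)=E_\xi(x)$, we obtain $u=aE_\zeta+bE_{j\zeta}$, with $b=\bar a\neq0$ because $u$ is real.

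Now let $u$ be a complex extremizer. Then each $u_\theta$ is zero or of the form just found. Suppose that $\Re u$ and $\Im u$ are nonzero and correspond to different pairs of lines $\{\C\zeta,\C j\zeta\}$. These pairs are then disjoint. The function $\Re u+\Im u$ is a combination of four of the $E_\xi$ with nonzero coefficients, and also a combination of at most two. This gives a nontrivial linear relation among at most six tensors $\xi^{\otimes2n}$ with pairwise nonproportional $\xi$. Since $6\le2n+1$, the Vandermonde determinant excludes it. So $u$ has the form stated in the theorem. Conversely, integration in the longitude shows that all these functions give equality in~\eqref{main}. \qed

\begin{proof}[Proof of Proposition~\ref{propop}]
Let $\jj$ denote the antiunitary map induced by $j$ on each space of symmetric tensors. Substituting $\xi=j\eta$ in the definition of $T_k$, we find
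\[
T_k\,\jj f=(-1)^m\sum_{\eta\in\Xi}\langle\eta^{\otimes k},f\rangle\,\eta^{\otimes m}=\jj\,T_kf .
\]
For odd $k$ we have $\jj^2=-1$ on $S^k$. Hence $\langle\jj f,f\rangle=\langle\jj f,\jj^2f\rangle=-\langle\jj f,f\rangle$, that is, $f\perp\jj f$. For a unit vector $f$, it follows that
\[
2\|T_kf\|^2=\|T_kf\|^2+\|T_k\,\jj f\|^2\le\tr(T_k^*T_k)=1 .\qedhere
\]
\end{proof}

\section{Bilinear Estimates on $\Sp^3$}
We turn to Theorem~\ref{th2}. Expanding $|u|^2|v|^2$ in real and imaginary parts, we may assume that $u$ and $v$ are real. We normalize them in $L^2$ and write $P=p+1$, $Q=q+1$.

Identify $\Sp^3$ with $SU(2)$. Let $\pi_p$ be the irreducible representation on $S^p$ and $\chi_p$ its character. Then $\HH_p(\Sp^3)$ is the space of matrix coefficients of $\pi_p$, and the zonal harmonics are the multiples of $g\mapsto\chi_p(g_0g)$. By Schur orthogonality,
\[
u(g)=\sqrt P\,\tr\big(A\pi_p(g)\big),\qquad v(g)=\sqrt Q\,\tr\big(B\pi_q(g)\big),\qquad\|A\|_{HS}=\|B\|_{HS}=1 .
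\]
The map $\jj$ commutes with the representations, so the reality of $u$ and $v$ means that $A$ and $B$ commute with $\jj$.

The space $S^p\otimes S^q$ contains exactly one irreducible component of each dimension
\[
x=Q+r,\qquad r=-p,\,-p+2,\dots,\,p,
\]
and no other. Let $\Pi_x$ be the corresponding orthogonal projectors. Set
\[
C=A\otimes B,\qquad z_{xy}=\frac{\|\Pi_xC\,\Pi_y\|_{HS}^2}{\sqrt{xy}}\ge0 .
\]
Since $uv=\sqrt{PQ}\,\tr\big(C(\pi_p\otimes\pi_q)(g)\big)$ and $\|C\|_{HS}=1$, we have
\begin{equation}\label{z}
\|uv\|_{L^2}^2=PQ\sum_xz_{xx},\qquad\sum_{x,y}\sqrt{xy}\;z_{xy}=1 .
\end{equation}
Bounding the first sum directly by the second would cost a factor $Q/(Q-p)$. The following linear statement removes it.

\begin{proposition}\label{propM}
There is a real symmetric matrix $M=(M_{xy})$ such that
\[
\text{\rm(i)}\ \ \sum_{x,y}M_{xy}z_{xy}=0,\qquad
\text{\rm(ii)}\ \ M_{xx}=\frac xQ-1,\qquad
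\text{\rm(iii)}\ \ \|M\|<1 .
\]
\end{proposition}

Let us first deduce the theorem. The matrix $I+M$ is positive definite, with diagonal entries $x/Q$. Hence $(I+M)_{xy}\le\sqrt{xy}/Q$, and the inequality is strict for $x\ne y$. By (i) and~\eqref{z},
\[
\|uv\|_{L^2}^2=PQ\sum_{x,y}(I+M)_{xy}\,z_{xy}\le P\sum_{x,y}\sqrt{xy}\;z_{xy}=P ,
\]
which is~\eqref{bil}. Zonal harmonics about one axis give equality, because $\chi_p\chi_q$ is a sum of $P$ distinct irreducible characters.

For the converse, let $J_i$ and $J_i'$, $1\le i\le3$, be the usual self-adjoint spin operators on $S^p$ and $S^q$. They anticommute with $\jj$. Put $H=\sum_iJ_i\otimes J_i'$. By the formula for the Casimir operator, $H$ acts on the range of $\Pi_x$ as the scalar
\begin{equation}\label{eig}
h_r(Q)=\tfrac18(x^2-P^2-Q^2+1)=\tfrac18(2Qr+r^2-P^2+1).
\end{equation}
If equality holds, then $z_{xy}=0$ for $x\neq y$. So $C$ commutes with $H$, and so does $C^*C=\rho\otimes\rho'$, where $\rho=A^*A$ and $\rho'=B^*B$.

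Since $\rho'$ commutes with $\jj$, we have $\tr(\rho'J_i')=0$. The matrix $N_{ik}=\tr(\rho'J_i'J_k')$ is therefore real, symmetric and nonnegative. Its rank is at least two, because two linearly independent spin operators generate the Lie algebra and so have no common null vector. Multiply $[\rho\otimes\rho',H]=0$ by $1\otimes J_k'$ and take the trace over $S^q$. This gives $\sum_iN_{ik}[\rho,J_i]=0$. Thus $\rho$ commutes with two independent spin operators, and it is scalar. In the same way $\rho'$ is scalar.

So $A$ and $B$ are multiples of unitary maps, and
\[
\sum_iAJ_iA^{-1}\otimes BJ_i'B^{-1}=\sum_iJ_i\otimes J_i' .
\]
It follows that conjugation by $A$ preserves the span of the $J_i$, and conjugation by $B$ preserves that of the $J_i'$. They act there as automorphisms of $\mathfrak{su}(2)$, hence as rotations, and the displayed identity shows that the two rotations coincide. By Schur's lemma, $A$ and $B$ are multiples of $\pi_p(g_0)$ and $\pi_q(g_0)$ for a single $g_0$. For complex $u,v$, we apply this to each pair of nonzero real or imaginary parts. As a nonconstant zonal harmonic determines its axis, all the axes agree. \qed

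\begin{proof}[Proof of Proposition~\ref{propM}]
Let $\mathcal C$ be the commutant of $\pi_p\otimes\pi_q$, with the Hilbert--Schmidt product. The operators $\Pi_x/\sqrt x$ form an orthonormal basis of $\mathcal C$. In this basis, $(z_{xy})$ is the matrix of the bilinear form
\[
\mathcal Z(U,V)=\tr(UCVC^*).
\]
The eigenvalues~\eqref{eig} are distinct, so $1,H,\dots,H^p$ is another basis. Let $\Theta_0,\dots,\Theta_p$ be its Gram--Schmidt orthonormalization. The matrix passing from $(\Pi_x/\sqrt x)$ to $(\Theta_t)$ is real orthogonal. We show first that
\begin{equation}\label{parity}
\mathcal Z(\Theta_t,\Theta_{t'})=0\qquad\text{if $t+t'$ is odd.}
\end{equation}

For $L\in\End S^q$, let $\vartheta(L)=\jj L^*\jj^{-1}$. This is a linear isometry which reverses products, preserves the trace and commutes with conjugation by $\pi_q(g)$. It satisfies $\vartheta(J_i')=-J_i'$ and $\vartheta(B)=B^*$. Therefore
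\[
\tr\big(\vartheta(L)B\,\vartheta(L')B^*\big)=\tr(LBL'B^*).
\]
So $W=\mathrm{id}\otimes\vartheta$ is a unitary map of $\mathcal C$, and $\mathcal Z(WU,WV)=\mathcal Z(U,V)$.

Let $\mathcal U_t\subset\End S^q$ be the span of the products of at most $t$ operators $J_i'$. Its irreducible components have odd dimensions not exceeding $2t+1$. Since $\End S^p$ and $\End S^q$ are multiplicity free, the invariant elements of $\End S^p\otimes\mathcal U_t$ form a space of dimension at most $t+1$. For $t\le p$, this space is thus spanned by $1,H,\dots,H^t$. By the commutation relations, $WH^t-(-1)^tH^t$ is an invariant element of $\End S^p\otimes\mathcal U_{t-1}$. Hence $W$ is triangular in the basis $(\Theta_t)$, with diagonal entries $(-1)^t$. Being unitary, it is diagonal, and~\eqref{parity} follows.

Next we write down multiplication by $H$. Put $x=Q-P+1+2l$, $0\le l\le p$. By~\eqref{eig}, $H$ equals $\frac12l(l+Q-P+1)$ plus a constant on the range of $\Pi_x$, which has dimension $x$. So the $\Theta_t$ are the orthonormal polynomials in $l(l+Q-P+1)$ for the weight $x$. These are the Racah polynomials with parameters $(\alpha,\beta,\gamma,\delta)=(0,0,-P,Q)$. Their three-term recurrence~\cite[\S9.2]{KLS} reads
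\begin{equation}\label{racah}
H\Theta_t=b_{t+1}\Theta_{t+1}-\frac{t(t+1)}4\,\Theta_t+b_t\Theta_{t-1},\qquad
b_t=\frac t4\sqrt{\frac{(P^2-t^2)(Q^2-t^2)}{4t^2-1}},
\end{equation}
with $b_0=b_{p+1}=0$.

Let $\mathbf H(Q)$ be the tridiagonal matrix in~\eqref{racah}. We keep $p$ fixed and regard the higher frequency $Q$ as a real parameter, $Q>p$. The characteristic polynomial of $\mathbf H(Q)$ is a polynomial in $Q$. It equals $\prod_r(\lambda-h_r(Q))$ for all integers $Q\ge P$, hence for all $Q$. The eigenvalues of $\mathbf H(Q)$ are therefore the $h_r(Q)$, and they are simple. At our integer value of $Q$, define
\[
M=\frac4Q\,\frac{d\mathbf H}{dQ},
\]
and let $(M_{xy})$ be the matrix of this operator in the basis $(\Pi_x/\sqrt x)$.

In the basis $(\Theta_t)$, the only nonzero entries of $M$ are
\begin{equation}\label{entries}
\langle M\Theta_t,\Theta_{t-1}\rangle=\langle M\Theta_{t-1},\Theta_t\rangle
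=\frac{t}{\sqrt{4t^2-1}}\sqrt{\frac{P^2-t^2}{Q^2-t^2}},\qquad1\le t\le p .
\end{equation}
Together with~\eqref{parity}, this gives (i).

The vector $\Pi_x/\sqrt x$ is a unit eigenvector of $\mathbf H(Q)$ for the simple eigenvalue $h_r(Q)$. First order perturbation theory gives $M_{xx}=\frac4Qh_r'(Q)=r/Q$, which is (ii).

Finally, since $P\le Q$, the entries~\eqref{entries} lie between $0$ and $t/\sqrt{4t^2-1}$. The latter numbers are the entries of multiplication by the variable on $L^2(-1,1)$, in the basis of orthonormal Legendre polynomials. So $\|M\|$ is at most the norm of the compression of that operator to polynomials of degree at most $p$. This norm is less than $1$, which proves (iii).
\end{proof}

\end{document}
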